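# Multiwell rigidity under a quasiconvex separation condition

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

The stress-free states of a crystal with several solid phases form a set

$$K=SO(n)U_1\cup\dots\cup SO(n)U_l .$$

Throughout, $n,l\ge2$, $\det U_i>0$, and the wells are pairwise disjoint. We write

$$d_i(F):=\operatorname{dist}(F,SO(n)U_i),\qquad k(F):=\operatorname{dist}(F,K),\qquad K_i:=K\setminus SO(n)U_i .$$

For a single well, Friesecke, James and Müller [11] proved that a gradient close to the well is equally close to a constant. Laminates rule this out for rank-one connected wells. One may still hope that one well dominates when the interfaces are small. Given $\Omega'\subset\subset\Omega$ and $\rho:=\operatorname{dist}(\Omega',\partial\Omega)$, the question is whether

$$\int_\Omega|D^2u|\le\eta_0\rho^{n-1}\quad\Longrightarrow\quad \min_i\int_{\Omega'}d_i(\nabla u)\,dx\le c\int_\Omega k(\nabla u)\,dx. \tag{1.1}$$

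After a first result by Lorent [14], Conti and Schweizer [6] established (1.1) for two wells in the plane. Chermisi and Conti [5] proved it for all $n$ and $l$, provided that for each $i$ some vector $\xi$ satisfies

$$|U_i\xi|>\max_{j\ne i}|U_j\xi|. \tag{1.2}$$

Jerrard and Lorent [12] obtained $L^p$ versions, and allowed each well to satisfy either (1.2) or

$$|U_i^{-T}\xi|>\max_{j\ne i}|U_j^{-T}\xi|. \tag{1.3}$$

They also noted that for $n=2$ the argument of [6] applies to a well of strictly smallest determinant. These are the weakest hypotheses known to us for compatible wells. Examples in [5, 12] show that some hypothesis is needed. An estimate of a different type, which retains both phases of a two-well problem, is due to Davoli and Friedrich [8].

We give here a more general condition, which in two dimensions is necessary and sufficient. A function $\psi:\mathbb R^{n\times n}\to\mathbb R$ is frame-indifferent if $\psi(RF)=\psi(F)$ for all $R\in SO(n)$. The condition on the $i$-th well is:

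**(S$_i$)** *There are a frame-indifferent quasiconvex function $\psi$ and a matrix $A$ of rank at most two such that*

$$\psi(U_i)>\max_{j\ne i}\psi(U_j),\qquad \psi(U_i+X)\ge\psi(U_i)+A:X-o(|X|)\quad\text{as }X\to0 .$$

Conditions (1.2) and (1.3) are special cases in which $A$ has rank one (Remark 4.3).

**Theorem 1.1.** *Let $\Omega'\subset\subset\Omega\subset\mathbb R^n$ be nonempty, bounded and open, and let $u\in W^{1,1}(\Omega;\mathbb R^n)$.*

*(i) Assume (S$_i$) for one index $i$. There are $\eta_0,c>0$, depending only on $K$, such that for every $E\subset\Omega$ with $\rho^{-1}|E|+\operatorname{Per}_\Omega(E)\le\eta_0\rho^{n-1}$ one has*

$$\int_{\Omega'}d_i(\nabla u)\,dx\le c\int_{\Omega\setminus E}d_i(\nabla u)\,dx+c\int_E k(\nabla u)\,dx. \tag{1.4}$$

*(ii) Assume (S$_i$) for all $i$, and let $\Omega'$ be connected and $\nabla u\in BV$. Then (1.1) holds with $\eta_0=\eta_0(K)$ and $c=c(K,\Omega,\Omega')$. If $\int_\Omega k(\nabla u)\le\eta_0\rho^n$, then $c$ depends only on $K$.*

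Part (i) involves no second derivatives, and allows arbitrarily fine microstructure inside $E$.

The quasiconvex hull $K_i^{qc}$ consists of the matrices $F$ such that $\psi(F)\le\max_{K_i}\psi$ for all quasiconvex $\psi$. Thus (S$_i$) implies

**(H$_i$)** $\quad U_i\notin K_i^{qc}$.

**Theorem 1.2.** *Fix $\Omega'\subset\subset\Omega$ as in Theorem 1.1(ii).*

*(i) In every dimension, if (1.1) holds for some $\eta_0,c>0$ and all $u$, then (H$_i$) holds for all $i$.*

*(ii) For $n=2$, (H$_i$) and (S$_i$) are equivalent. Hence (1.1) holds if and only if no well lies in the quasiconvex hull of the others.*

*(iii) For $n=3$ there are ten wells which satisfy (H$_i$) for all $i$, but for which (1.1) fails for every choice of $\eta_0,c>0$.*

The obstruction in three dimensions comes from thin tubes along which the amount of minority phase decays exponentially. The rank condition is almost exactly what is needed to exclude them. Let $k^{qc}$ be the quasiconvex envelope of $k$, and set

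$$T_i:=\{X:\ k^{qc}(U_i+tX)=o(t)\text{ as }t\downarrow0\},\qquad L_\nu:=\{b\otimes\nu:\ b\in\mathbb R^n\}.$$

**Theorem 1.3.** *Let $n=3$ and assume (H$_i$). Then $T_i$ is a closed convex cone, and:*

*(i) (S$_i$) holds if and only if $L_\nu\cap T_i=\{0\}$ for some unit vector $\nu$.*

*(ii) If the conclusion of Theorem 1.1(i) holds, then $L_\nu\cap\operatorname{int}T_i=\emptyset$ for some unit vector $\nu$.*

We do not decide the borderline case between (i) and (ii), and for $n\ge3$ we do not claim a characterization of (1.1).

The proof of Theorem 1.1 has two parts. Section 2 shows that $u$ is close to one rigid motion outside a set which most curves avoid. It builds on the segment rigidity of [6, 5, 12]. Those papers then integrate along segments, where a general quasiconvex function gives no information. In Section 3 we instead add up many translates of the displacement, which turns quasiconvexity into a linear lower bound with a superlinear error. We apply this bound on shrinking neighborhoods of two-dimensional disks. The rank condition confines the boundary terms to the rim, where Section 2 applies. Theorems 1.2 and 1.3 are proved in Section 4.

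For incompatible wells no bound on the interfaces is required, see Chaudhuri and Müller [4] and De Lellis and Székelyhidi [9]. Borken [2] has recently characterized the compact manifolds which are rigid in that stronger sense.

## 2 Rigidity outside a small set

When a single index $i$ is under consideration we assume $U_i=\mathrm{Id}$ and write $d:=d_i$. This is achieved by the substitution $y=U_ix$, which replaces $\psi$ by $\psi(\,\cdot\,U_i)$ and $A$ by $AU_i^T$. We write $B_r:=B(0,r)$ and $Q:=(0,1)^n$, and $\langle\cdot\rangle_B$ for the average over $B$. The Euclidean and operator norms are $|F|$ and $\|F\|$. A rigid motion is an affine map with gradient in $SO(n)$. Constants $c$ depend only on $K$. Given $u$ and $E$, set

$$g:=d(\nabla u)\mathbf 1_{E^c}+k(\nabla u)\mathbf 1_E,\qquad\text{so that}\qquad k(\nabla u)\le g,\quad d(\nabla u)\le g+c\mathbf 1_E .$$

The goal of this section is a Poincaré inequality in which the one-well energy has an arbitrarily small coefficient.

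**Proposition 2.1.** *For each $\theta>0$ there are $\eta_\theta,C_\theta>0$ with the following property. Let $u\in W^{1,1}(B_{120};\mathbb R^n)$ and $E\subset B_{120}$ satisfy $|E|+\operatorname{Per}_{B_{120}}(E)\le\eta\le\eta_\theta$. Then there are a rigid motion $a$, a Borel function $P\ge0$ with $\int_{B_9}P\le\int_{B_{120}}g$, and a set $\omega=\bigcup_jB(x_j,r_j)$ with $\sum_jr_j^{n-1}\le C_\theta\eta$, such that*

$$\int_{B(x,r)}|u-a|\le C_\theta r^nP(x)+\theta r\int_{B(x,r)}d(\nabla u)\qquad\text{for all }x\in B_9\setminus\omega,\ r\le1. \tag{2.1}$$

We use three known facts, valid on a ball or cube $B$ of unit size.

* *One-well rigidity* ([11, Theorem 3.1], [6, Section 2.4]). For $1<p<\infty$, $\min_{R\in SO(n)}\|\nabla v-R\|_{L^p}\le c_p\|d(\nabla v)\|_{L^p}$.
* *Truncation* ([11, Proposition A.1]). For $u\in W^{1,1}$ and $\lambda>0$ there is $v$ with $|\nabla v|\le c\lambda$ and $\int|\nabla u-\nabla v|\le c\int_{\{|\nabla u|>\lambda\}}|\nabla u|$.
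* *The Korn–Sobolev inequality* ([15, Chapter II]). The distance in $L^{n/(n-1)}$ of $w$ from the affine maps is at most $c\|\operatorname{sym}\nabla w\|_{L^1}$.

We also use the elementary bound

$$\sup_B|\ell|\le c\langle|\ell|\rangle_G\qquad\text{for $\ell$ affine, }G\subset B,\ |G|\ge|B|/2 . \tag{2.2}$$

**Lemma 2.2.** *Let $B$ be a ball of radius $r$ or a cube of side $r$, let $p\in(1,2]$, and set $m:=\langle d(\nabla u)\rangle_B$. There are a rigid motion $a$ and an affine map $\tilde a$ such that*

$$\langle|\nabla u-\nabla a|+r^{-1}|u-a|\rangle_B\le c_p(m+m^{1/p}), \tag{2.3}$$

$$\langle|u-\tilde a|^{n/(n-1)}\rangle_B^{(n-1)/n}\le crm. \tag{2.4}$$

*Proof.* Let $r=1$ and truncate with $\lambda=2\sqrt n$. Then $\int|\nabla u-\nabla v|+\int d^p(\nabla v)\le cm$. One-well rigidity and Poincaré's inequality give (2.3).

Let $R$ be the rotation obtained for $p=2$. The pointwise inequality $|\operatorname{sym}(R^TF)-\mathrm{Id}|\le d(F)+c|F-R|^2$, applied to $\nabla v$, yields $\int|\operatorname{sym}(R^T\nabla u)-\mathrm{Id}|\le cm$. The Korn–Sobolev inequality gives (2.4). □

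The next lemma is a form of [5, Proposition 2.1 and Lemma 3.3] that needs no regularity of $\nabla u$. The idea of estimating lengths for both the map and its inverse is taken from [6].

**Lemma 2.3.** *For each $\tau>0$ there are $\eta,C>0$ with the following property. If $|E\cap B_{12}|+\operatorname{Per}_{B_{12}}(E)\le\eta$ and $\varepsilon:=\int_{B_{12}}g$, then there are a rigid motion $a$ and a set $G\subset B_1$ such that $|B_1\setminus G|\le\tau|B_1|$ and $|u-a|\le C\varepsilon$ on $G$.*

*Proof.* We have $\int_{B_{12}}d(\nabla u)\le\varepsilon+c\eta$. If $\varepsilon\ge\eta^2$, the assertion follows from (2.3) and Chebyshev's inequality, since $C$ may depend on $\eta$. Assume $\varepsilon<\eta^2$.

*Step 1. A set on which $u$ is bi-Lipschitz.* Let $S$ be the set of Lebesgue points $x\in B_4$ of $u$ such that $\langle d(\nabla u)\rangle_{B(x,r)}\le\delta$ for all $r\le8$. For such $x$ and $r$, (2.3) provides rigid motions $a_{x,r}$ with $\langle|u-a_{x,r}|\rangle_{B(x,r)}\le c\delta^{1/2}r$. Summing over dyadic radii gives $|u(x)-a_{x,r}(x)|\le c\delta^{1/2}r$.

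For $x,y\in S$ and $r=|x-y|$, compare $a_{x,r}$ and $a_{y,r}$ on the intersection of their balls. This gives

$$\big||u(x)-u(y)|-|x-y|\big|\le c\delta^{1/2}|x-y| .$$

Fix $\delta\le1/2$ with $c\delta^{1/2}\le1/2$. By Kirszbraun's theorem, $u|_S$ and its inverse have 2-Lipschitz extensions $v$ and $v^*$ to $\mathbb R^n$.

Almost every $x\in B_4\setminus S$ is the center of a ball of radius at most 8 in which either $\langle g\rangle>\delta/2$, or $E$ has density larger than a fixed $\delta'\in(0,1/2)$. By the maximal inequality, points of the first kind have measure at most $c\varepsilon$.

Points of the second kind include almost all of $E\cap B_4$. At such a point the density of $E$ in $B(x,8)$ is below $\delta'$ if $\eta$ is small, so it equals $\delta'$ for some radius $r<8$. The relative isoperimetric inequality then gives $r^{n-1}\le c\operatorname{Per}_{B(x,r)}(E)$. By Vitali's lemma these points are covered by a union $\omega'$ of balls whose radii satisfy $\sum r_j^{n-1}\le c\eta$. Thus

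$$|B_4\setminus(S\cup\omega')|\le c\varepsilon,\qquad|B_4\setminus S|\le c\eta,\qquad d(\nabla u)=g\ \text{ a.e. in }B_4\setminus\omega'. \tag{2.5}$$

*Step 2. Most distances are preserved.* After composing $u$ with a rigid motion, (2.3) gives $\int_S|v-x|\le c\eta^{1/2}$. Since $v$ is 2-Lipschitz, $\sup_{B_4}|v-x|$ tends to zero with $\eta$. For small $\eta$ we therefore have $v(B_1)\subset B_2$ and, by Brouwer's theorem, $B_2\subset v(B_4)$.

Almost everywhere on $S$ one has $\nabla v=\nabla u$. At almost every point $v(x)$ of $v(S)$, with $x\in S$, one has $\nabla v^*=(\nabla u(x))^{-1}$, and this matrix has operator norm at most $1+2d(\nabla u(x))$. With (2.5) we obtain

$$\int_{B_1\setminus\omega'}(\|\nabla v\|-1)_++\int_{B_2\setminus v(\omega')}(\|\nabla v^*\|-1)_+\le c\varepsilon .$$

The pairs $(x,y)\in B_2\times B_2$ for which $[x,y]$ meets a given ball of radius $r$ have measure at most $cr^{n-1}$. Also, by Fubini's theorem, $\int_{B_2\times B_2}\int_{[x,y]}\phi\,d\mathcal H^1\le c\int_{B_2}\phi$ for $\phi\ge0$. Hence $|v(x)-v(y)|\le|x-y|+c\varepsilon/\eta$ for all pairs in $B_1\times B_1$ outside a set of measure $c\eta$.

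The same holds for $v^*$ on $B_2\times B_2$, because $v(\omega')$ is covered by balls of radii $2r_j$. The image of this second exceptional set under $v^*\times v^*$ also has measure at most $c\eta$. So there is $Z\subset B_1\times B_1$ with $|Z|\le c\eta$ such that all other pairs lie in $S\times S$ and satisfy

$$\big||u(x)-u(y)|-|x-y|\big|\le c\varepsilon/\eta. \tag{2.6}$$

*Step 3. The rigid motion.* By Fubini's theorem we can choose $x_0,\dots,x_n$ in fixed small neighborhoods of $0,e_1/2,\dots,e_n/2$ such that $(x_h,x_j)\notin Z$ for $h\ne j$, and each set $\{x:(x_h,x)\in Z\}$ has measure at most $\eta^{1/2}$. Let $G$ be the complement in $B_1$ of these $n+1$ sets.

Define the matrix $F$ by $F(x_h-x_0)=u(x_h)-u(x_0)$. Polarization in (2.6) gives

$$|F^T(u(x)-u(x_0))-(x-x_0)|\le c\varepsilon/\eta\qquad\text{for }x\in G\cup\{x_1,\dots,x_n\}.$$

Taking $x=x_h$ shows $|F^TF-\mathrm{Id}|\le c\varepsilon/\eta\le c\eta$. Moreover $F$ is close to $\mathrm{Id}$, since $v$ is close to the identity. Thus $|F-R|\le c\varepsilon/\eta$ for some $R\in SO(n)$, and $a(x):=u(x_0)+R(x-x_0)$ has the required property. □

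*Proof of Proposition 2.1.* Let $\tau\le20^{-n}/4$ and $\kappa>0$ be chosen below. By Vitali's lemma, the points $x\in B_9$ with $\operatorname{Per}_{B(x,t)}(E)>\kappa t^{n-1}$ for some $t\le12$ are covered by a union $\omega$ of balls with $\sum r_j^{n-1}\le c\eta/\kappa$.

Fix $x\in B_9\setminus\omega$. The density of $E$ in $B(x,t)$ is continuous in $t$ and small for $t=12$. For small $\kappa$ and $\eta$, the relative isoperimetric inequality keeps it below $c\kappa^{n/(n-1)}$ for all $t\le12$. With $\kappa=\kappa(\tau)$ small, the rescaled Lemma 2.3 therefore applies to each ball in the chain

$$B^0=B(x,r)\subset B(x,2r)\subset\dots\subset B(x,2^Jr)\subset B^{J+1}=B_{10},\qquad 2^Jr\in(1/2,1].$$

It gives sets $G_j\subset B^j$ and rigid motions $a_j$. The last one, $a:=a_{J+1}$, is independent of $x$ and $r$.

Let $P(x)$ be a small fixed multiple of $\int_{B_{120}}g(y)|x-y|^{1-n}dy$, so that $\int_{B_9}P\le\int g$. Each set $G_j\cap G_{j+1}$ fills at least half of $B^j$. By (2.2),

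$$\sup_{G_0}|u-a|\le C_\tau\sum_{j=0}^J(2^jr)^{1-n}\int_{B(x,12\cdot2^jr)}g+C_\tau\int_{B_{120}}g\le C_\tau P(x).$$

Let $\tilde a$ and $m$ be as in (2.4) for the ball $B^0$. Using (2.2) on $G_0$ we get $\sup_{B^0}|\tilde a-a|\le crm+C_\tau P(x)$. Hölder's inequality on $B^0\setminus G_0$ now gives

$$\langle|u-a|\rangle_{B^0}\le C_\tau P(x)+c\tau^{1/n}rm .$$

Since $c$ does not depend on $\tau$, we can arrange $c\tau^{1/n}\le\theta$. □

## 3 Control of the minority phases

In this section we prove Theorem 1.1. We first replace $\psi$ by an explicit Lipschitz integrand (Lemma 3.1), and then remove the boundary conditions from the resulting inequality (Lemma 3.2). This leads to the estimate on balls (Proposition 3.3), and a covering argument finishes the proof.

We use standard properties of quasiconvex functions, for which see [7]. They are rank-one convex and locally Lipschitz, they satisfy Jensen's inequality for periodic Lipschitz perturbations, and they include the polyconvex functions. The envelope of a continuous $\phi\ge0$ is

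$$\phi^{qc}(F)=\inf\Big\{\int_Q\phi(F+\nabla\varphi):\ \varphi\in W_0^{1,\infty}(Q;\mathbb R^n)\Big\}.$$

Set $4r_0:=\operatorname{dist}(SO(n),K_i)$ and $\chi:=\min\{1,(d/r_0-1)_+\}$. Then $d\le k+c\chi$. For any fixed $\Lambda>0$, both $f=k$ and $f=\Lambda k-\chi$ satisfy

$$f(\mathrm{Id}+X+Y)\le f(\mathrm{Id}+X)+f(\mathrm{Id}+Y)+c|X||Y|\qquad\text{for all }X,Y. \tag{3.1}$$

If $\max\{|X|,|Y|\}\ge r_0/2$, this holds because $f$ is Lipschitz and $f(\mathrm{Id})=0$. Otherwise $f$ is the same multiple of $d$ at all three points. In that case we use $d(FG)\le d(F)+d(G)+d(F)d(G)$ with $F=\mathrm{Id}+X$ and $G=\mathrm{Id}+Y$.

**Lemma 3.1.** *Let $\psi$ and $A$ be as in (S$_i$), with no restriction on the rank, normalized so that $\psi(\mathrm{Id})=0$ and $\psi\le-2$ on $K_i$. Then $A$ is symmetric, and there are $\Lambda,\sigma,c>0$ such that*

$$\int_Q(\Lambda k-\chi)(\mathrm{Id}+X+\nabla\varphi)\ge A':X-c|X|^2 \tag{3.2}$$

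*for all $X$, all $\varphi\in W_0^{1,\infty}(Q;\mathbb R^n)$, and all symmetric $A'$ with $|A'-A|\le\sigma$.*

*Proof.* For skew $X$ we have $0=\psi(e^{tX})\ge tA:X-o(|t|)$ for both signs of $t$. Hence $A$ is symmetric.

The function $\psi_0(F):=\max\{\|F\|-1,\,1-\det F\}$ is polyconvex and frame-indifferent, and vanishes on $SO(n)$. Considering singular values shows that $\psi_0\ge d/c$ near $\mathrm{Id}$. Choose $\kappa>0$ so small that $\tilde\psi:=\psi+\kappa\psi_0\le-1$ on $K_i$. For small $X$, the polar decomposition $\mathrm{Id}+X=RU$ has $U=\mathrm{Id}+\operatorname{sym}X+O(|X|^2)$. Therefore, for some $\sigma>0$,

$$\tilde\psi(\mathrm{Id}+X)=\tilde\psi(U)\ge A:(U-\mathrm{Id})+\sigma|U-\mathrm{Id}|\ge A':X-c|X|^2 .$$

Since $\Lambda k-\chi\ge-1$, it suffices to prove (3.2) for these small $X$.

We truncate, as in Zhang [16]. Extend $\varphi$ periodically and fix $\lambda=\lambda(K)$ large. The map $\varphi$ is $c\lambda$-Lipschitz on the periodic set where the maximal function of $\nabla\varphi$ is at most $2\lambda$. Let $\tilde\varphi$ be its componentwise McShane extension from that set, or zero if the set is empty. Then $\tilde\varphi$ is periodic, $|\nabla\tilde\varphi|\le c\lambda$, and

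$$\int_Q|\nabla\varphi-\nabla\tilde\varphi|\le c\int_{Q\cap\{|\nabla\varphi|>\lambda\}}|\nabla\varphi|\le c\int_Qk(\mathrm{Id}+X+\nabla\varphi).$$

The function $\tilde\psi+\chi$ is locally Lipschitz and nonpositive on $K$. It is thus bounded by $\Lambda_0k$ on the fixed bounded set in which $\mathrm{Id}+X+\nabla\tilde\varphi$ takes its values. For large $\Lambda$ we conclude that

$$\tilde\psi(\mathrm{Id}+X)\le\int_Q(\Lambda_0k-\chi)(\mathrm{Id}+X+\nabla\tilde\varphi)\le\int_Q(\Lambda k-\chi)(\mathrm{Id}+X+\nabla\varphi).\qquad\square$$

The next lemma is the main new tool. A sum of many translates of a map is almost affine on small cubes, so an inequality like (3.2) applies to it. If the gradient is small in $L^1$, the translates hardly interact, and we recover information on the original map.

**Lemma 3.2.** *Let $h:\mathbb R^{n\times n}\to\mathbb R$ be Lipschitz with $h(0)=0$. Assume that for all $X,Y$ and all $\varphi\in W_0^{1,\infty}(Q;\mathbb R^n)$,*

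$$h(X+Y)\le h(X)+h(Y)+c_0|X||Y|,\qquad\int_Qh(X+\nabla\varphi)\ge-c_0|X|^2. \tag{3.3}$$

*Let $\zeta:\mathbb R^n\to[0,1]$ be compactly supported and $2/s$-Lipschitz, and let $O$ be an open set containing the $s$-neighborhood of $\operatorname{supp}\zeta$. Then every $w\in W^{1,1}(O;\mathbb R^n)$ satisfies*

$$\int\zeta\,h(\nabla w)\ge-cs^{-n\alpha}\Big(\int_O|\nabla w|\Big)^{1+\alpha},\qquad\alpha:=\frac1{3n+1},$$

*where $c$ depends only on $n$, $c_0$ and $\operatorname{Lip}h$.*

*Proof.* By scaling and density we take $s=1$ and $w$ smooth. Let $\mu:=\int_O|\nabla w|$. Since $|h(X)|\le c|X|$, we may assume that $\mu$ is positive and small. Choose an integer $M$ with $M\le\mu^{-\alpha}\le2M$. Unlabeled integrals in $x$ are taken over the $1/2$-neighborhood of $\operatorname{supp}\zeta$.

*Step 1. Superposition.* Divide $M^{-1}Q$ into $N:=M^{2n}$ cubes $q_j$ of side $M^{-3}$. For points $y_j\in q_j$ define

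$$v(x):=\sum_{j=1}^Nw(x+y_j),\qquad\bar v(x):=M^{3n}\int_{M^{-1}Q}w(x+y)\,dy,\qquad H(x):=M^{3n}\int_{M^{-1}Q}|\nabla w(x+y)|\,dy .$$

We have $|\nabla\bar v|\le H\le M^{3n}\mu\le1/M$ and $\int H\le N\mu$. Moreover,

$$\int H^2\le\frac{N\mu}M,\qquad\int|v-\bar v|\le\frac{cN\mu}{M^3},\qquad\int|\nabla^2\bar v|\le cMN\mu. \tag{3.4}$$

The second estimate follows by comparing $w(x+y_j)$ with the average of $w(x+\cdot)$ on $q_j$. For the third, let one derivative fall on the indicator function of $M^{-1}Q$.

Consider the interaction term

$$I(x):=\sum_{j\ne j'}|\nabla w(x+y_j)|\,|\nabla w(x+y_{j'})| .$$

Its average over $(y_j)\in\prod_jq_j$ is at most $H^2(x)$. We can therefore fix the $y_j$ so that $\int I\le N\mu/M$. Iterating the first condition in (3.3) gives

$$h(\nabla v(x))\le\sum_jh(\nabla w(x+y_j))+c_0I(x). \tag{3.5}$$

*Step 2. Comparison with affine maps.* Let $\lambda:=M^{-2}$. For $z\in\operatorname{supp}\zeta$, let $\ell_z$ be the first-order Taylor polynomial of $\bar v$ at $z$. Apply the second condition in (3.3) on the cube $z+\lambda Q$, with $X=\nabla\bar v(z)$ and

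$$\varphi=\min\{1,t^{-1}\operatorname{dist}(\cdot,z+\lambda\partial Q)\}\,(v-\ell_z).$$

Letting $t\to0$ we find

$$\int_{z+\lambda Q}h(\nabla v)\ge-c_0\lambda^nH^2(z)-c\int_{z+\lambda\partial Q}|v-\ell_z|\,d\mathcal H^{n-1}. \tag{3.6}$$

Multiply (3.6) by $\lambda^{-n}\zeta(z)$ and integrate in $z$. For each $\xi\in\lambda\partial Q$, Taylor's formula and (3.4) give

$$\int\zeta(z)\,|v-\ell_z|(z+\xi)\,dz\le\int|v-\bar v|+c\lambda^2\int|\nabla^2\bar v|\le\frac{cN\mu}{M^3}.$$

The right-hand side of (3.6) thus contributes at least $-cN\mu/M$.

On the left we use (3.5). The shifts $\xi+y_j$, with $\xi\in\lambda Q$, change $\zeta$ by at most $c/M$. Hence the left-hand side contributes at most $N\int\zeta h(\nabla w)+cN\mu/M$. Dividing by $N$ gives $\int\zeta h(\nabla w)\ge-c\mu/M\ge-c\mu^{1+\alpha}$. □

**Proposition 3.3.** *Assume (S$_i$) with $U_i=\mathrm{Id}$. There are $\eta,c>0$ such that, if $u\in W^{1,1}(B_{120};\mathbb R^n)$ and $E\subset B_{120}$ satisfy $|E|+\operatorname{Per}_{B_{120}}(E)\le\eta$, then*

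$$\int_{B_1}d(\nabla u)\le c\int_{B_{120}}g .$$

*Proof.* We prove the bound $c\varepsilon$ for an arbitrary positive $\varepsilon\ge\int g$. Since $\int d(\nabla u)\le\varepsilon+c\eta$, we may assume $\varepsilon\le\eta$, and then $\int d(\nabla u)\le c\eta$.

Let $a$, $P$ and $\omega$ be given by Proposition 2.1. The number $\theta\le1$ is fixed in Step 3, and $\eta$ is chosen last. Constants $C$ may depend on $\theta$, while constants $c$ do not. Composing $u$ with $a^{-1}$, we assume that $a$ is the identity, and set $w(x):=u(x)-x$.

Take $A,\Lambda,\sigma$ from Lemma 3.1. Since $A$ has rank at most two, it vanishes on $V^\perp$ for some two-dimensional subspace $V$. Let $D_0:=V\cap\overline B_4$, with boundary circle $\Gamma_0$, and let

$$\mathcal U:=\{R\in SO(n):|RAR^T-A|<\sigma\},$$

equipped with the Haar measure. To $(R,z)\in\mathcal U\times B_3$ we associate the disk $D:=z+RD_0$ and its rim $\Gamma:=z+R\Gamma_0$. We call $(R,z)$ *good* if

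$$\Gamma\cap\omega=\emptyset\qquad\text{and}\qquad\int_\Gamma P\,d\mathcal H^1\le L\varepsilon .$$

The symbol $N_s$ denotes the open $s$-neighborhood.

*Step 1. Every point is close to many good disks.* We claim that, for a suitable $L=L(K)$ and small $\eta$,

$$|\{(R,z)\text{ good}:\ x\in N_s(D)\}|\ge s^{n-2}/c\qquad\text{for all }x\in B_1,\ s\le1. \tag{3.7}$$

Write $z=x-R(y'+y'')$, with $y'\in V\cap B_1$ and $y''\in V^\perp\cap B_s$. Then $z\in B_3$ and $x\in N_s(D)$. Fix $y''$, and choose $(R,y')$ uniformly at random.

For each $\xi\in\Gamma_0$, the length $|\xi-y'-y''|$ lies in $[3,6]$ and has a bounded probability density. A Haar-distributed rotation makes the direction uniform, and restriction to $\mathcal U$ costs a constant factor. Hence the point $z+R\xi$ has a bounded density in $\mathbb R^n$. It follows that the mean of $\int_\Gamma\phi\,d\mathcal H^1$ is at most $c\int_{B_9}\phi$ for every Borel $\phi\ge0$.

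With $\phi=P$ and $L$ large, the second requirement fails with probability at most $1/4$. Next take $\phi=\sum_jr_j^{-1}\mathbf 1_{B(x_j,2r_j)}$. Then $\int\phi\le C\eta$, and $\int_\Gamma\phi\ge1$ whenever $\Gamma$ meets $\omega$. So for small $\eta$ the first requirement also fails with probability at most $1/4$. Integration in $y''$ proves (3.7).

*Step 2. An inequality between two scales.* Fix a good pair and set

$$m(s):=\int_{N_s(D)}d(\nabla u),\qquad\varepsilon(s):=\int_{N_s(D)}g+s^{n-2}\varepsilon .$$

Let $s\le1/8$. Integrating (2.1) with $r=4s$ along $\Gamma$ gives

$$\frac1s\int_{N_{3s}(\Gamma)}|w|\le\frac c{s^2}\int_\Gamma\int_{B(x,4s)}|w|\,dy\,d\mathcal H^1(x)\le Cs^{n-2}\varepsilon+c\theta\,m(8s). \tag{3.8}$$

We also need a rough bound on $\nabla w$. Set $\gamma:=\alpha/2$ and $p:=(1+\alpha)/(1+\gamma)\in(1,2)$. Choose a maximal $s$-separated set $\{z_j\}\subset D$ with $z_0\in\Gamma$. It has at most $cs^{-2}$ points. The balls $B(z_j,5s)$ cover $N_{4s}(D)$ and lie in $N_{8s}(D)$.

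By (2.3) there are rotations $R_j$ with $\int_{B(z_j,5s)}|\nabla u-R_j|\le c\,m(8s)^{1/p}$. If $|z_j-z_{j'}|\le2s$, then $s^n|R_j-R_{j'}|\le c\,m(8s)^{1/p}$, and any two centers are joined by at most $cs^{-2}$ such steps. Further, (2.2), (2.3) and (3.8), used on $B(z_0,s)$, give $s^n|R_0-\mathrm{Id}|\le C(m(8s)+\varepsilon)^{1/p}$. Summing over the balls,

$$\int_{N_{4s}(D)}|\nabla w|\le Cs^{-4}(m(8s)+\varepsilon)^{1/p}. \tag{3.9}$$

Decompose $x-z=x'+x''$ with $x'\in RV$ and $x''\perp RV$, and define

$$\zeta(x):=\zeta_0(|x'|-4)\,\zeta_0(|x''|),\qquad\zeta_0(t):=\min\{1,(2-t/s)_+\}.$$

This function equals 1 on $N_s(D)$ and is supported in $N_{3s}(D)$. The matrix $A':=RAR^T$ vanishes on $(RV)^\perp$, so $A'\nabla\zeta=0$ outside $N_{3s}(\Gamma)$. This is where the rank condition enters.

By (3.1) and (3.2), the function $h(X):=(\Lambda k-\chi)(\mathrm{Id}+X)-A':X$ satisfies (3.3), uniformly in $R$. We apply Lemma 3.2, insert (3.9), and integrate the linear term by parts. Since $n\alpha+4(1+\alpha)\le5$, the result is

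$$\int\zeta\chi(\nabla u)\le\Lambda\int\zeta k(\nabla u)+\int w\cdot A'\nabla\zeta+Cs^{-5}(m(8s)+\varepsilon)^{1+\gamma}.$$

Write $m_j:=m(8^{-j})$ and $\varepsilon_j:=\varepsilon(8^{-j})\le2\varepsilon$. Using $d\le k+c\chi$ and (3.8), we arrive at

$$m_{j+1}\le C_2\varepsilon_j+c_1\theta m_j+C_28^{5j}(m_j+\varepsilon)^{1+\gamma}\qquad(j\ge0), \tag{3.10}$$

where $c_1\ge1$ does not depend on $\theta$.

*Step 3. Iteration.* Set $\beta:=(5+n)/\gamma$, $q:=8^{-\beta-n}$ and $\theta:=q/(2c_1)$. This fixes $C_2$. Choose $\delta>0$ with $C_2(2\delta)^\gamma\le q/2$. Whenever $m_j$ and $\varepsilon$ are both at most $\delta8^{-\beta j}$, the last term in (3.10) is at most $\frac q28^{-nj}(m_j+\varepsilon)$, and therefore

$$m_{j+1}\le(C_2+1)\varepsilon_j+qm_j. \tag{3.11}$$

Let $J$ be the largest integer with $4(C_2+1)\varepsilon\le\delta8^{-\beta J}$. It does not depend on the disk. For small $\eta$ we have $J\ge1$ and $m_0\le\delta$. If $j<J$ and $m_j\le\delta8^{-\beta j}$, then (3.11) applies and gives $m_{j+1}\le(\frac12+8^{-n})\delta8^{-\beta(j+1)}$. By induction, (3.11) holds for all $j<J$. Maximality of $J$ gives $q^J\delta\le C8^{-nJ}\varepsilon$, so that

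$$m_J\le C8^{-nJ}\varepsilon+C\sum_{j<J}q^{J-1-j}\varepsilon_j .$$

*Step 4. Averaging.* Since $|N_s(D_0)|\le cs^{n-2}$, Fubini's theorem yields $\int_{\mathcal U\times B_3}\varepsilon_j\le c8^{-(n-2)j}\varepsilon$. We integrate the last inequality over the good pairs, using (3.7) on the left and $q\le8^{-n}$ on the right:

$$8^{-(n-2)J}\int_{B_1}d(\nabla u)\le c\int_{\{\text{good}\}}m_J\,dR\,dz\le C8^{-(n-2)J}\varepsilon .\qquad\square$$

*Proof of Theorem 1.1.* For (i), normalize $U_i=\mathrm{Id}$. Cover $\Omega'$ by balls of radius $\rho/120$, centered in $\Omega'$, such that the concentric balls of radius $\rho$ have bounded overlap. Then sum the rescaled estimates of Proposition 3.3.

For (ii) we follow the reduction in [6, 5]. Let $x\in\Omega'$ and $B:=B(x,\rho)$, and let $i=i(x)$ label a well nearest to $\langle\nabla u\rangle_B$. Poincaré's inequality gives $\langle d_i(\nabla u)\rangle_B\le\langle k(\nabla u)\rangle_B+c\eta_0$. We claim that

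$$\int_{B(x,\rho/2)}d_i(\nabla u)\le c\int_Bk(\nabla u). \tag{3.12}$$

This is clear if $\langle k(\nabla u)\rangle_B\ge\eta_0$. Otherwise, choose $t_0=t_0(K)>0$ such that $d_i=k$ on $\{d_i\le2t_0\}$. The coarea formula gives $t\in(t_0,2t_0)$ for which $E:=B\cap\{d_i(\nabla u)>t\}$ satisfies $\rho^{-1}|E|+\operatorname{Per}_B(E)\le c\eta_0\rho^{n-1}$. For small $\eta_0$, part (i) yields (3.12).

Now cover $\Omega'$ by balls $B(x_j,\rho/4)$, with $x_j\in\Omega'$, such that the balls $B(x_j,\rho)$ have bounded overlap. If all indices $i(x_j)$ agree, summing (3.12) proves (1.1) with $c=c(K)$.

If they do not, connectedness gives two intersecting balls of the cover with different indices. Then (3.12) forces $\int_\Omega k(\nabla u)\ge c'\rho^n$ with $c'=c'(K)>0$. In this case $d_1\le k+c$ gives (1.1) with constant $c(1+|\Omega'|\rho^{-n})$. Decreasing $\eta_0$ below $c'$ gives the last assertion. □

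**Remark 3.4.** Jerrard and Lorent assume that $\int_\Omega k^p(\nabla u)+\varsigma^q|D^2u|^q$ is at most a small multiple of $\varsigma\in(0,1]$. They show in [12, Section 2.2] that, on a ball, one then has $d_i(\nabla u)=k(\nabla u)$ for some $i$ outside a set of small volume and perimeter. Theorem 1.1(i), the covering above, and $d_i^p\le c(k^p+d_i)$ therefore extend their estimate $\min_i\int_{\Omega'}d_i^p(\nabla u)\le c\varsigma^{1/p}$ to every $K$ which satisfies (S$_i$) for all $i$.

## 4 Sharpness of the separation condition

We begin with two consequences of (H$_i$), again with $U_i=\mathrm{Id}$.

**Lemma 4.1.** *If (H$_i$) holds, there is a frame-indifferent quasiconvex $\psi$ which is differentiable at $\mathrm{Id}$ and satisfies $\psi(\mathrm{Id})>\max_{K_i}\psi$.*

*Proof.* Take a quasiconvex $\psi_1$ with $\psi_1(\mathrm{Id})>\max_{K_i}\psi_1$. The function $\psi_2(F):=\max_{R\in SO(n)}\psi_1(RF)$ has the same properties and is frame-indifferent. By Rademacher's theorem it is differentiable at matrices $G$ arbitrarily close to $\mathrm{Id}$. For such a $G$, sufficiently close, set $\psi(F):=\psi_2(FG)$. □

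The next statement resembles the automatic convexity results of Kirchheim and Kristensen [13]. Here convexity comes from superposition.

**Lemma 4.2.** *If (H$_i$) holds, there is a convex, positively one-homogeneous function $k_0\ge0$ such that $k^{qc}(\mathrm{Id}+X)=k_0(X)+o(|X|)$. In particular, $T_i=\{k_0=0\}$ is a closed convex cone.*

*Proof.* Let $|X|\le1$. In the formula for $k^{qc}(\mathrm{Id}+X)$ we may restrict to those $\varphi$ with $\int_Qk(\mathrm{Id}+X+\nabla\varphi)\le|X|$. For these, Lemmas 4.1 and 3.1 give $\int_Q\chi(\mathrm{Id}+X+\nabla\varphi)\le c|X|$, and hence the same bound with $d$ in place of $\chi$. Since $\nabla\varphi$ has mean zero, (2.3) with $p=3/2$ yields $\int_Q|X+\nabla\varphi|\le c|X|^{2/3}$.

Take such test functions $\varphi$ for $X$ and $\varphi'$ for $Y$, extended periodically. Use $\varphi+\varphi'(\cdot+y)$ as a periodic perturbation for $X+Y$, apply (3.1), and average over $y\in Q$. This gives

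$$k^{qc}(\mathrm{Id}+X+Y)\le k^{qc}(\mathrm{Id}+X)+k^{qc}(\mathrm{Id}+Y)+c|X|^{2/3}|Y|^{2/3}\qquad(|X|,|Y|\le1).$$

The functions $f_j(X):=2^jk^{qc}(\mathrm{Id}+2^{-j}X)$ are 1-Lipschitz and vanish at 0. Taking $X=Y$ shows that $f_{j-1}(X)\le f_j(X)+c2^{-j/3}|X|^{4/3}$ for large $j$. Hence $f_j$ converges locally uniformly to some $k_0$.

The limit is subadditive and satisfies $k_0(2X)=2k_0(X)$, so it is convex. The quotient $k_0(tX)/t$ is then monotone in $t>0$ and invariant under doubling, hence constant. The expansion follows from the uniform convergence. □

Before proving the remaining theorems we record some explicit choices of $\psi$.

**Remark 4.3.** For a unit vector $\xi$, the functions $|F\xi|$ and $|(\operatorname{cof}F)\xi|-\det F$ are polyconvex and frame-indifferent. Their derivatives at $\mathrm{Id}$ are $\xi\otimes\xi$ and $-\xi\otimes\xi$. The second function equals $(|F^{-T}\xi|-1)\det F$ when $\det F>0$. Thus each of (1.2) and (1.3) implies (S$_i$).

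By the spectral theorem, every symmetric $A$ is the derivative at $\mathrm{Id}$ of a nonnegative combination $\psi_A$ of these functions. Consider wells $U_j=\mathrm{Id}+\delta X_j$, and suppose that

$$A:X_i>A:X_j\qquad\text{for all }j\ne i. \tag{4.1}$$

The function $\psi_A(FU_i^{-1})$ shows that, for small $\delta>0$, (H$_i$) holds, and that (S$_i$) holds if $\operatorname{rank}A\le2$.

*Proof of Theorem 1.2.* (i) Suppose $U_i=\mathrm{Id}\in K_i^{qc}$. The quasiconvex envelope of $\operatorname{dist}(\cdot,K_i)$ then vanishes at $\mathrm{Id}$. So there are $\varphi_j\in C_c^\infty(Q;\mathbb R^n)$ with $\int_Q\operatorname{dist}(\mathrm{Id}+\nabla\varphi_j,K_i)\to0$.

Fix $x_0\in\Omega'$ and set $u_j(x):=x+t_j\varphi_j((x-x_0)/t_j)$, where $t_j\to0$ so fast that $\int|D^2u_j|\to0$. Then $\int_\Omega k(\nabla u_j)=o(t_j^n)$, whereas $\int_{\Omega'}d(\nabla u_j)\ge(4r_0-o(1))t_j^n$. The corresponding integrals for the other wells stay bounded away from zero. Thus (1.1) fails.

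(ii) For $n=2$ the rank condition is void. The assertion follows from Lemma 4.1, Theorem 1.1 and part (i).

(iii) Let $\Pi$ be the rotation $e_1\mapsto e_2\mapsto e_3\mapsto e_1$. Let $\Delta_j$, $j\in\mathbb Z$, be the images of the tetrahedron $\Delta_0:=\{1\ge x_1\ge x_2\ge x_3\ge0\}$ under the iterates of $x\mapsto e_1+\Pi x$. They tile the prism $\{x_1\ge x_2\ge x_3\ge x_1-1\}$. The faces $\{x_3=0\}$ and $\{x_1=1\}$ of $\Delta_0$ are shared with $\Delta_{-1}$ and $\Delta_1$. The other two lie on the boundary of the prism.

With $b:=(3,2,1)$, define $w:=4^j\Pi^jb$ on $\Delta_j$, and $w:=0$ outside the prism. On each face, the jump $[w]\otimes\nu$ is a positive multiple of a conjugate, under a power of $\Pi$, of one of the matrices

$$b\otimes(e_1-e_2),\qquad b\otimes(e_2-e_3),\qquad(4\Pi b-b)\otimes e_1=(1,10,7)\otimes e_1 .$$

The nine conjugates all have trace 1. Their symmetric parts are pairwise non-proportional, because $\operatorname{sym}(b'\otimes\nu)$ determines the unordered pair of lines $\mathbb Rb'$, $\mathbb R\nu$. Let $X_1,\dots,X_9$ be their positive multiples with $|\operatorname{sym}X_j|=1$, let $X_{10}:=0$, and set $U_j:=\mathrm{Id}+\delta X_j$. Condition (4.1) holds with $A=\operatorname{sym}X_i$ for $i\le9$, and with $A=-\mathrm{Id}$ for $i=10$. Fix $\delta>0$ so small that all (H$_i$) hold.

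Shrink the prism by a factor $t$ and translate it so that it passes through $\Omega'$. Only $O(1/t)$ tetrahedra lie near $\overline\Omega$, and their faces have total area $O(t)$. For each face $f$, with unit normal $\nu_f$, choose $s_f>0$ such that $s_f^{-1}[w]\otimes\nu_f\in\{\delta X_1,\dots,\delta X_9\}$. For small $h>0$, define $w_h$ by replacing the indicator function of each of these tetrahedra with

$$\prod_f\min\Big\{1,\Big(\frac12+\frac{\ell_f}{hs_f}\Big)_+\Big\}.$$

Here $f$ runs over its four faces, and $\ell_f$ is the signed distance from the plane of $f$, positive on the side of the tetrahedron. Put $u_h(x):=x+hw_h(x)$, and let $h\to0$ with $t$ fixed.

Outside an $O(h)$-neighborhood of the edges, $\nabla u_h$ equals one of $U_1,\dots,U_9$ in a layer of thickness $hs_f$ around each face, and equals $\mathrm{Id}$ elsewhere. Inside that neighborhood $\nabla u_h$ is bounded, its jump set has area $O(h)$, and its derivative off the jump set is $O(1/h)$. Consequently

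$$\limsup_{h\to0}\int_\Omega|D^2u_h|\le c_\Omega t,\qquad\int_\Omega k(\nabla u_h)=O(h^2),\qquad\liminf_{h\to0}\frac1h\min_i\int_{\Omega'}d_i(\nabla u_h)>0 .$$

Since $t$ can be arbitrarily small, (1.1) fails. □

*Proof of Theorem 1.3.* We normalize $U_i=\mathrm{Id}$, which permutes the spaces $L_\nu$. The first assertion is Lemma 4.2.

(i) If (S$_i$) holds, (3.2) gives $\Lambda k_0(X)\ge A:X+\sigma|\operatorname{sym}X|$. For a unit vector $\nu$ with $A\nu=0$, it follows that $k_0>0$ on $L_\nu\setminus\{0\}$.

Conversely, suppose $k_0>0$ on $L_\nu\setminus\{0\}$, and take $\psi$ from Lemma 4.1. For large $t$, the sublinear function $X\mapsto D\psi(\mathrm{Id}):X+tk_0(X)$ is nonnegative on $L_\nu$. By the Hahn–Banach theorem it has a linear minorant $X\mapsto A:X$ which vanishes on $L_\nu$. Then $A\nu=0$, and $\psi+tk^{qc}$ satisfies (S$_i$) with this $A$.

(ii) Suppose that (1.4) holds and that every $L_\nu$ meets $\operatorname{int}T_i$. Fix a ball $B'\subset\Omega'$. Let $Z$ be an infinite open circular cylinder whose axis passes through the center of $B'$. Take it so thin that $B'\not\subset\overline Z$ and that $E:=Z\cap\Omega$ is admissible in (1.4). Constants may now depend on these sets.

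*Step 1. Linearization.* Let $w\in C^\infty(\mathbb R^3;\mathbb R^3)$ and $t>0$. Applying the formula for $k^{qc}$ on small cubes, we find $\varphi_j\in W_0^{1,\infty}(E;\mathbb R^3)$ which tend to zero uniformly and satisfy

$$\limsup_j\int_Ek(\mathrm{Id}+t\nabla w+\nabla\varphi_j)\le\int_Ek^{qc}(\mathrm{Id}+t\nabla w).$$

Apply (1.4) and (2.4) to $x+tw+\varphi_j$. Let $j\to\infty$, divide by $t$, and let $t\to0$. We obtain

$$\min_{\ell\text{ affine}}\int_{B'}|w-\ell|\le c\,\Phi(\nabla w),\qquad\Phi(Y):=\int_{\Omega\setminus E}|Y|+\int_Ek_0(Y). \tag{4.2}$$

*Step 2. A divergence-free field.* Testing (4.2) with $w$ supported in $E\cap B'$ shows that $k_0\not\equiv0$. So the polar cone $T^\circ:=\{\Sigma:\ \Sigma:X\le0\text{ for all }X\in T_i\}$ contains some $A_0\ne0$. Choose $\phi\in C_c^\infty(B')$ with mean zero, such that $\phi$ is nonnegative and not identically zero on $E$.

The functional $\nabla w\mapsto-\int\phi A_0:\nabla w=\int w\cdot A_0\nabla\phi$ vanishes for affine $w$. By (4.2) it is bounded by $c\Phi(\nabla w)$. The Hahn–Banach theorem extends it to $L^1(\Omega;\mathbb R^{3\times3})$ with the same bound. The extension is represented by some $\Sigma_0\in L^\infty$, and the bound implies $\Sigma_0\in T^\circ$ a.e. in $E$.

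Extend $\Sigma:=\Sigma_0+\phi A_0$ by zero outside $\Omega$. It is divergence-free on $\mathbb R^3$ and takes values in $T^\circ$ on $Z$. It does not vanish identically on $Z$, because $\Sigma:X\le\phi A_0:X$ there for $X\in\operatorname{int}T_i$, and $A_0:X<0$.

*Step 3. Contradiction.* The set $Z\cap\operatorname{supp}\Sigma$ is a nonempty, relatively closed, proper subset of the connected set $Z$. Hence there is a closed ball $\overline B(z,r)\subset Z$ which meets $\operatorname{supp}\Sigma$ in exactly one point $x_0$, lying on its boundary. Let $\nu:=(z-x_0)/r$, and choose $b$ with $b\otimes\nu\in\operatorname{int}T_i$.

Set $w(x):=(r+s-|x-z|)_+\,b$. For small $s>0$, $\nabla w$ is uniformly close to $b\otimes\nu$ on $B(z,r+s)\cap\operatorname{supp}\Sigma$. Therefore

$$0=\int\Sigma:\nabla w\le-\frac1c\int_{B(z,r+s)}|\Sigma|<0 ,$$

which is impossible. □

We close with two examples in which the austenite well is present along with the martensitic variants.

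**Remark 4.4.** Let $n\ge2$ and $\lambda>1>\mu>0$, and consider the pairwise compatible wells given by

$$U_1=\mathrm{Id},\qquad U_2=\operatorname{diag}(\lambda,\mu,1,\dots,1),\qquad U_3=\operatorname{diag}(\mu,\lambda,1,\dots,1).$$

*Then (1.1) holds if and only if $\lambda\mu\ne1$.*

Indeed, $U_2$ and $U_3$ satisfy (1.2). For $U_1$ take $\psi(F)=|Fe_1\wedge Fe_2|$ if $\lambda\mu<1$. If $\lambda\mu>1$, take $\psi(F)=|Fe_3\wedge\dots\wedge Fe_n|-\det F$, where the first term is 1 for $n=2$. Both functions are polyconvex, and their derivatives at $\mathrm{Id}$ are $\pm(e_1\otimes e_1+e_2\otimes e_2)$. If $\lambda\mu=1$, then $\mathrm{Id}$ is a second-order laminate of the other two wells [1], and (H$_1$) fails.

For $i=1$, conditions (1.2) and (1.3) require $\lambda^2+\mu^2<2$ and $\lambda^{-2}+\mu^{-2}<2$, respectively. Thus none of the earlier conditions recalled in the introduction covers $(\lambda,\mu)=(3/2,1/2)$, in any dimension.

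**Remark 4.5.** Let $n=3$ and $\lambda>1$. Let $U_1,U_2,U_3$ be the diagonal matrices with eigenvalues $t(\lambda^2,\lambda^{-1},\lambda^{-1})$, and let $U_4=\mathrm{Id}$. This is the cubic-to-tetragonal transformation with volume change $\kappa:=t^3-1$. *For small $\kappa\ne0$ all (H$_i$) hold, but (1.4) fails for $i=4$.*

The first claim follows from (1.2) for $i\le3$, and from $\psi=\pm\det$ for $i=4$. For the second, Dolzmann and Kirchheim [10] proved that for $t=1$ the hull $K_4^{qc}$ contains a neighborhood of $\mathrm{Id}$ in $\{\det F=1\}$. By scaling, for small $\kappa$ it contains every $\mathrm{Id}+b\otimes\nu$ with $|\nu|=1$, $b\cdot\nu=\kappa$ and $|b|\le2|\kappa|$. Rank-one convexity of $k^{qc}$ gives $b\otimes\nu\in T_4$.

Since $T_4$ is a cone, it contains $(\kappa\nu\pm b')\otimes(\nu\pm\nu')$ for all small $b',\nu'$. By convexity it contains their mean $\kappa\nu\otimes\nu+b'\otimes\nu'$, and hence a neighborhood of $\kappa\nu\otimes\nu$. This holds for every $\nu$, so Theorem 1.3(ii) applies.

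## References

[1] J. M. Ball and R. D. James, *Proposed experimental tests of a theory of fine microstructure and the two-well problem*, Phil. Trans. R. Soc. Lond. A **338** (1992), 389–450.

[2] M. Borken, *A characterization of submanifolds of $\mathbb R^{m\times n}$ satisfying optimal rigidity estimates*, arXiv:2609.13218 (2026).

[3] A. Chambolle, S. Conti, and G. Francfort, *Korn–Poincaré inequalities for functions with a small jump set*, Indiana Univ. Math. J. **65** (2016), 1373–1399. (Contains a geometrically linear counterpart of Lemma 2.3.)

[4] N. Chaudhuri and S. Müller, *Rigidity estimate for two incompatible wells*, Calc. Var. Partial Differential Equations **19** (2004), 379–390.

[5] M. Chermisi and S. Conti, *Multiwell rigidity in nonlinear elasticity*, arXiv:0802.0955; SIAM J. Math. Anal. **42** (2010). Statements and numbering refer to the 2008 preprint.

[6] S. Conti and B. Schweizer, *Rigidity and Gamma convergence for solid-solid phase transitions with $SO(2)$ invariance*, Comm. Pure Appl. Math. **59** (2006), 830–868.

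[7] B. Dacorogna, *Direct methods in the calculus of variations*, 2nd ed., Springer, 2008.

[8] E. Davoli and M. Friedrich, *Two-well rigidity and multidimensional sharp-interface limits for solid-solid phase transitions*, Calc. Var. Partial Differential Equations **59** (2020); arXiv:1810.06298.

[9] C. De Lellis and L. Székelyhidi, *Simple proof of two-well rigidity*, C. R. Math. Acad. Sci. Paris **343** (2006), 367–370.

[10] G. Dolzmann and B. Kirchheim, *Liquid-like behavior of shape memory alloys*, C. R. Math. Acad. Sci. Paris **336** (2003), 441–446.

[11] G. Friesecke, R. D. James, and S. Müller, *A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity*, Comm. Pure Appl. Math. **55** (2002), 1461–1506.

[12] R. L. Jerrard and A. Lorent, *On multiwell Liouville theorems in higher dimension*, Adv. Calc. Var. **6** (2013), 247–298. Numbering refers to arXiv:0802.0850.

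[13] B. Kirchheim and J. Kristensen, *On rank one convex functions that are homogeneous of degree one*, Arch. Ration. Mech. Anal. **221** (2016), 527–558.

[14] A. Lorent, *A two well Liouville theorem*, ESAIM Control Optim. Calc. Var. **11** (2005), 310–356.

[15] R. Temam, *Mathematical problems in plasticity*, Gauthier-Villars, 1985.

[16] K. Zhang, *A construction of quasiconvex functions with linear growth at infinity*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) **19** (1992), 313–326.
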